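\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bs}{{\bf s}}
\newcommand{\be}{{\bf e}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Omdh}{{\widehat{\Omega}_{\delta}}}
\newcommand{\Omdc}{{\Omega_{\delta}^{c}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nonlocal FEM with approximated neighborhoods]{Sharp error estimates and an asymptotically compatible correction for nonlocal finite element methods with approximated interaction neighborhoods}
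\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite element methods for nonlocal diffusion lose asymptotic compatibility when the interaction ball is replaced by a mesh-dependent polygon. We show that a symmetric correction of locally bounded rank removes this geometric error. For every mesh size $h$ not exceeding the horizon $\delta$, the corrected solution approximates the local solution to order $\delta^2+h^2$ in $L^2$. This holds on any Lipschitz polyhedron and for a class of stable approximations that includes polygons, unions of elements and positive quadrature rules. For the uncorrected polygonal scheme we improve the known geometric term $\delta^{-1}(h/\delta)^{\lambda}$, where $\lambda$ depends on the kernel, to $(h/\delta)^{\lambda}$ in both the energy and the $L^2$ norm. We prove a matching lower bound and compute the leading term for the \emph{nocaps} polygons. The two $L^2$ estimates conjectured by Du, Xie, Yin and Zhang follow.
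\end{abstract}

\maketitle

\section{Introduction}
Finite element codes for nonlocal diffusion and peridynamics often replace the interaction ball by a polygon, a union of elements or a set of quadrature points. This paper determines what the replacement costs as the horizon shrinks, and shows how to avoid the cost. We use the following model problem.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz polyhedron, not necessarily convex. Given a horizon $\delta>0$, put $\Omdc=\{\bx\notin\Omega:\dist(\bx,\Omega)<\delta\}$, $\Omdh=\Omega\cup\Omdc$, and
\[
\mathcal L_\delta u(\bx)=2\int_{\R^d}\big(u(\bx+\bs)-u(\bx)\big)\gamma_\delta(\bs)\,d\bs .
\]
The kernel $\gamma_\delta(\bs)=\widetilde\gamma_\delta(|\bs|)\ge0$ is radial and satisfies
\begin{equation}\label{kernel}
\gamma_\delta(\bs)=0\ \text{ for }|\bs|>\delta,\qquad
\int s_i^2\gamma_\delta(\bs)\,d\bs=1,\qquad
\int\gamma_\delta(\bs)\,d\bs\le C_\gamma\delta^{-2}.
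\end{equation}
The volume-constrained problem and its local limit are
\begin{align}
-\mathcal L_\delta u_\delta&=f_\delta\ \text{ in }\Omega, & u_\delta&=g_\delta\ \text{ on }\Omdc,\label{nonlocal}\\
-\Delta u_0&=f_0\ \text{ in }\Omega, & u_0&=g_0\ \text{ on }\partial\Omega.\label{local}
\end{align}

With exact integration, Galerkin spaces that contain the continuous piecewise linear functions give asymptotically compatible (AC) schemes in the sense of Tian and Du \cite{TD}. In particular the discrete solution tends to $u_0$ when $\delta$ and the mesh size $h$ decrease at a fixed ratio, which is the usual choice in practice. Exact integration requires the intersections of balls with elements. D'Elia, Gunzburger and Vollmann \cite{DGV} analyzed cheaper polygonal substitutes for fixed $\delta$. Du, Xie and Yin \cite{DXY} then showed that polygons in the ball with a bounded number of sides produce a wrong local limit.

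Estimates in both parameters were obtained by Du, Xie, Yin and Zhang \cite[Theorems 4.1 and 4.2]{DXYZ} for the linear conforming DG (CDG) method with $h<\delta$. They assume that $u_0$ has a $C^4$ extension $\widetilde u_0$, that $f_\delta-f_0=O(\delta^2)$, and that $g_\delta-\widetilde u_0=O(\delta^{2+\mu})$ with $\mu\in\{0,1\}$. Their bounds, which are the same for the energy norm and the $L^2$ norm, are
\begin{equation}\label{old}
\begin{cases}
\delta^{(3+\mu)/2}+\delta^{-1}h^2&\text{for exact balls},\\
\delta^{(3+\mu)/2}+\delta^{-1}h^2+\delta^{-1}(h/\delta)^{\lambda}&\text{for inscribed polygons}.
\end{cases}
\end{equation}
The polygons have $n_\delta\sim\delta/h$ sides, and the first moments of the truncated kernel are assumed to tend to zero. The exponent is $\lambda=2$ if the kernel jumps at the horizon and $\lambda=4$ if it vanishes linearly there. On the basis of computations, those authors conjectured the $L^2$ bounds $\delta^2+h^2$ and $\delta^2+h^2+(h/\delta)^\lambda$ for the two cases.

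For exact balls, Han, Scott and Tian \cite{HST} recently developed a duality argument based on the local dual problem. For linear elements, $C^{1,1}$ domains and $H^3$ solutions it gives the $L^2$ bound $\delta^2+\delta^{1/2}h+h^2$, which is of order $3/2$ at a fixed ratio. Shi, Wang and Zhang \cite{SWZ} study duality and approximate balls for a planar Neumann problem. Lu et al.\ \cite{LNZZ} use translates of a single polytope and prove convergence for fixed $\delta$. Pasetto et al.\ \cite{PSD} construct an inner quadrature rule that converges with at least first order for $h\sim\delta$, provided the outer integral is accurate. We know of no second order result at a fixed ratio for finite elements with mesh-dependent polygons on general meshes.

Our first objective is to remove the geometric term from \eqref{old}. We keep the approximated neighborhoods and add to the stiffness matrix one symmetric matrix of bounded rank for each patch of diameter $O(\delta)$. The corrected solution $u_*^h$ satisfies, for all $h\le\delta$,
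\begin{equation}\label{new1}
\begin{cases}
\|u_0-u_*^h\|_{L^2(\Omega)}\lesssim\delta^2+h^2,\\
\|\widetilde u_0-u_*^h\|_\delta\lesssim\delta^{(3+\mu)/2}+\delta^{-1}h^2 ;
\end{cases}
\end{equation}
see Theorem \ref{thm:main}. The approximation of the ball has to be stable, but it does not have to be accurate. A correction based on affine functions gives the $L^2$ bound in general, and both bounds for the polygons in \eqref{old}. A correction based on quadratics gives both bounds in general. Exact balls are a special case.

Our second objective is to find the true error of the uncorrected polygonal solution $u^h_{\delta,n_\delta}$. Without any condition on first moments, we prove
\begin{equation}\label{new2}
\begin{cases}
\|u_0-u^h_{\delta,n_\delta}\|_{L^2(\Omega)}\lesssim\delta^2+h^2+(h/\delta)^\lambda,\\
\|\widetilde u_0-u^h_{\delta,n_\delta}\|_\delta\lesssim\delta^{(3+\mu)/2}+\delta^{-1}h^2+(h/\delta)^\lambda .
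\end{cases}
\end{equation}
In the plane, the order $(h/\delta)^\lambda$ is attained by every nonzero $u_0$ with zero boundary values. For the \emph{nocaps} polygons we also identify the leading term.

The correction adapts the splitting into a consistency part and a stability part that underlies the virtual element method \cite{VEM}. That splitting was used to repair quadrature errors for differential equations in \cite{TP,ORS}. The main analytical difficulty is that the discrete dual solution has a boundary layer, so that it is only within $O(\delta^{1/2})$ of the local one in energy. We recover the missing half order by showing that its second differences at scale $\delta$ are bounded in $L^1$. The proof uses comparison with the local dual problem as in \cite{HST}, superapproximation as in Nitsche and Schatz \cite{NS}, and the translation argument of Savar\'e \cite{Sav}. Boundary layers cause a similar difficulty in homogenization, where distance weights are also used \cite{KLS}.

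Section \ref{sec:schemes} defines the schemes, and Section \ref{sec:dual} studies the discrete dual solution. The estimates \eqref{new1} and \eqref{new2} are proved in Section \ref{sec:error}. Section \ref{sec:sharp} contains the lower bound and the leading term, and Section \ref{sec:concl} concludes.

\section{The CDG method with approximated interaction neighborhoods and its correction}\label{sec:schemes}
Throughout, $0<h\le\delta\le\delta_0$ with $\delta_0$ small and fixed. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\Omega$, on the fixed parameters of the method and on the constants in the hypotheses, but not on $\delta$ or $h$. We write $\|\cdot\|_D$ for the norm of $L^2(D)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^d)$. The polynomials of degree at most $k$ are denoted by $\PP_k$.

\subsection{Brief review of the CDG method and localization of the energy}
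Let $V^0$ consist of the functions in $L^2(\R^d)$ that vanish outside $\Omega$, and set
\[
a(u,v)=\int_{\R^d}\int_{\R^d}\big(u(\by)-u(\bx)\big)\big(v(\by)-v(\bx)\big)\gamma_\delta(\by-\bx)\,d\by\,d\bx .
\]
Then $a(u,v)=-(\mathcal L_\delta u,v)$ for $v\in V^0$. As in \cite{DXYZ}, $\|v\|_\delta^2$ is the same integral with $u=v$, taken over $\Omdh\times\Omdh$. Thus $\|v\|_\delta\lesssim\delta^{-1}\|v\|_{\Omdh}$, and $\|v\|_\delta^2=a(v,v)$ on $V^0$.

Let $\mathcal T^h$ be a conforming simplicial mesh that resolves $\Omega$ and whose elements have diameter at most $h$. No shape regularity is assumed unless stated. For convenience we regard the mesh, and later the approximated neighborhoods, as given on all of $\R^d$. Only the part within distance $O(\delta)$ of $\Omega$ enters the schemes.

The CDG space $V_h^0\subset V^0$ of \cite{DY} consists of the functions whose restriction to $\Omega$ is continuous and piecewise of degree at most $p$. They may jump across $\partial\Omega$. We allow any $p\ge1$; the case of \cite{DY,DXYZ} is $p=1$. Lagrange interpolation on $\overline\Omega$, followed by extension by zero, is denoted by $I_h$.

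Fix $0\le\psi\in C_c^\infty(\R^d)$ with $\sum_{\alpha\in\mathbb Z^d}\psi(\cdot-\alpha)=1$, and a constant $L\ge1$. Put
\[
\bx_\alpha=L\delta\alpha,\qquad\psi_\alpha(\bx)=\psi\Big(\frac{\bx-\bx_\alpha}{L\delta}\Big),\qquad Q_\alpha=B_{R\delta}(\bx_\alpha),
\]
where the constant $R$ is such that $Q_\alpha$ contains the closed $3\delta$-neighborhood of $\supp\psi_\alpha$. The patches $Q_\alpha$ have bounded overlap, and every element lies in one of them. Let $\Omega^+\supset\Omdh$ be the union of the patches that meet $\Omega$. The layer $\Gamma_\delta=\Omega^+\setminus\Omega$ has measure $O(\delta)$. For $j=1,2$ define
\[
|v|_{j,\alpha}=\delta^{-j}\min_{q\in\PP_{j-1}}\|v-q\|_{Q_\alpha},\qquad
|v|_{j,D}^2=\sum_{Q_\alpha\subset D}|v|_{j,\alpha}^2,\qquad |v|_j=|v|_{j,\R^d}.
\]
We shall use freely that
\[
\delta^2|v|_{2,\alpha}\le\delta|v|_{1,\alpha}\le\|v\|_{Q_\alpha},\qquad |v|_{j,\alpha}\lesssim\|\nabla^jv\|_{Q_\alpha}.
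\]
Let $a_\alpha$ be the form obtained by inserting the factor $\psi_\alpha(\bx)$ in the integral defining $a$. Then $a=\sum_\alpha a_\alpha$, and $|a_\alpha(u,v)|\lesssim|u|_{1,\alpha}|v|_{1,\alpha}$ by \eqref{kernel}.

\begin{lemma}\label{lem:norm}
For $v\in V^0$ and $\bs\in\R^d$,
\begin{gather}
\|v\|_\delta^2\sim\int\min\{|\bxi|^2,\delta^{-2}\}\,|\widehat v(\bxi)|^2\,d\bxi,\label{fourier}\\
\|v(\cdot+\bs)-v\|\lesssim(|\bs|+\delta)\|v\|_\delta,\qquad\|v\|\lesssim\|v\|_\delta\sim|v|_1 .\label{shift}
\end{gather}
\end{lemma}
\begin{proof}
The symbol of $a$ is $2\int(1-\cos\bxi\cdot\bs)\gamma_\delta\,d\bs$, so the upper bound in \eqref{fourier} follows from \eqref{kernel}. Since $d\ge2$, the mean of $1-\cos\bxi\cdot\bs$ over a sphere $|\bs|=t\le\delta$ is
\[
\gtrsim\min\{t^2|\bxi|^2,1\}\ge t^2\min\{|\bxi|^2,\delta^{-2}\}.
\]
This gives the lower bound. The translation estimate follows from \eqref{fourier} and Plancherel's identity. Taking $|\bs|=2\operatorname{diam}\Omega$ gives $\|v\|\lesssim\|v\|_\delta$. Finally,
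\[
|v|_1^2=\sum_\alpha\frac{\delta^{-2}}{2|Q_\alpha|}\iint_{Q_\alpha\times Q_\alpha}|v(\by)-v(\bx)|^2
\lesssim\delta^{-2}\sup_{|\bs|\le2R\delta}\|v(\cdot+\bs)-v\|^2\lesssim\|v\|_\delta^2,
\]
and the converse follows by summing the bounds for $a_\alpha$.
\end{proof}

\subsection{Approximations of the interaction neighborhoods}
Fix an integer $k\ge1$, which will be the degree of the correction.

\begin{definition}\label{def:adm}
Let $a^\eps_\alpha$ be symmetric bilinear forms on $L^2(Q_\alpha)$. We call $a^\eps=\sum_\alpha a^\eps_\alpha$ an \emph{admissible approximation with defect} $\eps\lesssim1$ if
\begin{equation}\label{defect}
|a_\alpha(u,v)-a_\alpha^\eps(u,v)|\le\eps\,|u|_{1,\alpha}|v|_{1,\alpha}\qquad\forall u,v\in L^2(Q_\alpha),
\end{equation}
each $a_\alpha^\eps$ is positive semidefinite on $V_h^0+\PP_k$, and
\begin{equation}\label{stable}
a^\eps(v,v)\gtrsim\|v\|_\delta^2\qquad\forall v\in V_h^0 .
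\end{equation}
\end{definition}

\begin{example}[Polygons]\label{ex:poly}
Let $B_r(\bx)\subset P(\bx)\subset\overline{B_\delta(\bx)}$, with $P(\bx)$ depending measurably on $\bx$, and suppose $\int_{|\bs|<r}|\bs|^2\gamma_\delta\,d\bs\gtrsim1$. Define $a_\alpha^\eps$ by restricting the inner integral in $a_\alpha$ to $\by\in P(\bx)$. By the Cauchy--Schwarz inequality, \eqref{defect} holds with
\begin{equation}\label{epspoly}
\eps=4\delta^2\int_{|\bs|>r}\gamma_\delta(\bs)\,d\bs .
\end{equation}
The proof of \eqref{fourier}, applied to the kernel truncated to $B_r({\bf 0})$, gives \eqref{stable}. Exchanging $\bx$ and $\by$ shows that $a^\eps$ is the form of the symmetrized kernel $\frac12\gamma_\delta(\by-\bx)(\chi_{P(\bx)}(\by)+\chi_{P(\by)}(\bx))$ used in \cite{DXY,DXYZ}.

In the setting of \eqref{old},
\begin{equation}\label{rescaled}
\begin{gathered}
\gamma_\delta(\bs)=\delta^{-d-2}\gamma(|\bs|/\delta),\qquad\gamma>0\text{ on }(0,1),\\
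\gamma(t)\sim(1-t)^{\lambda/2-1}\ \text{ for $t<1$ near $1$},
\end{gathered}
\end{equation}
and the weakly quasi-uniform inscribed polygons of \cite{DXYZ}, with at most $n_\delta$ sides, satisfy
\begin{equation}\label{wqu}
r\gtrsim\delta,\qquad1-r/\delta\lesssim n_\delta^{-2}.
\end{equation}
Hence they are admissible with $\eps\lesssim n_\delta^{-\lambda}$. The planar \emph{nocaps} polygon has as its vertices the points where $\partial B_\delta(\bx)$ meets the mesh edges. For it one can take $r^2=\delta^2-h^2/4$, so that $\eps\lesssim(h/\delta)^\lambda$.
\end{example}

\begin{example}[Quadrature and unions of elements]\label{ex:quad}
Take pairs of points $\bx_j,\by_j$, interior to elements, with $|\bx_j-\by_j|\le2\delta$ and weights $w_j>0$. Suppose that, for each element $K$, the pairs with a point in $K$ have total weight $O(\delta^{-2}|K|)$. For piecewise polynomials of degree at most $\max\{p,k\}$ put
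\[
a_\alpha^\eps(u,v)=\sum_jw_j\psi_\alpha(\bx_j)\big(u(\by_j)-u(\bx_j)\big)\big(v(\by_j)-v(\bx_j)\big).
\]
If the exterior data are piecewise polynomial of this degree, the schemes below use no other arguments. For the analysis we extend the form to $L^2(Q_\alpha)$ as $a_\alpha(u,v)+(a_\alpha^\eps-a_\alpha)(\mathcal Pu,\mathcal Pv)$, where $\mathcal P$ is the elementwise $L^2$ projection. The inequality $|K|\,\|q\|_{L^\infty(K)}^2\lesssim\|q\|_K^2$ for polynomials gives \eqref{defect} with some $\eps\lesssim1$. So such a rule is admissible whenever it satisfies \eqref{stable}.

For instance, take the constant kernel and $h\le\delta/3$. Let two whole elements interact when their barycenters are within distance $\delta$, and integrate over the pair with a positive product rule exact to degree $2p$. All points at distance less than $\delta/3$ then interact, and \eqref{stable} follows as in Example \ref{ex:poly}.
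\end{example}

\subsection{The corrected scheme}
The function $\kappa_\delta(\bs)=\int_{|\bs|}^\infty t\widetilde\gamma_\delta(t)\,dt$ satisfies $\nabla\kappa_\delta=-\bs\gamma_\delta$ and, by \eqref{kernel}, has integral one. Hence the functions $\Psi_\alpha=\kappa_\delta*\psi_\alpha$ form a smooth partition of unity. Since $\int\bs\gamma_\delta\,d\bs={\bf 0}$, we have for $\ell\in\PP_1$
\begin{equation}\label{exactmoment}
a_\alpha(\ell,v)=\iint\psi_\alpha(\by-\bs)(\nabla\ell\cdot\bs)\gamma_\delta(\bs)v(\by)\,d\bs\,d\by=-\nabla\ell\cdot\int v\nabla\Psi_\alpha .
\end{equation}
We define moments $T_\alpha(q,v)$, for $q\in\PP_k$ and $v\in L^2(Q_\alpha)$, in one of two ways.

\smallskip
\emph{Type} I (any $k\ge1$). Put $T_\alpha(q,v)=a_\alpha(q,v)$, $\theta_\alpha=\Psi_\alpha$ and $\eps_*=\eps$. This moment is the integral of $v$ against the smooth, mesh-independent function
\[
\bx\mapsto\int\big(\psi_\alpha(\bx)+\psi_\alpha(\bx+\bs)\big)\big(q(\bx)-q(\bx+\bs)\big)\gamma_\delta(\bs)\,d\bs ,
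\]
so no ball has to be intersected with an element.

\smallskip
\emph{Type} II ($k=1$, shape-regular mesh). Let $\theta_\alpha$ be the continuous piecewise quadratic Lagrange interpolant of $\Psi_\alpha$ on $\mathcal T^h$, and put
\[
T_\alpha(q,v)=-\nabla q\cdot\int v\nabla\theta_\alpha,\qquad\eps_*=\eps+(h/\delta)^2 .
\]
For finite element functions this requires only integrals of polynomials over whole elements. Interpolation theory gives
\begin{equation}\label{thetaerr}
|\theta_\alpha-\Psi_\alpha|\le C(d,\psi)\Big(\frac h{L\delta}\Big)^3,\qquad|\nabla(\theta_\alpha-\Psi_\alpha)|\lesssim h^2\delta^{-3}.
\end{equation}
Both functions are supported in a set of measure at most $C(d,\psi)(L\delta)^d$, and $\int\Psi_\alpha=(L\delta)^d$. We may therefore fix $L$, depending only on $d$ and $\psi$, so that $m_\alpha:=\int\theta_\alpha\ge(L\delta)^d/2$.

\smallskip
For both types,
\begin{equation}\label{theta}
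\sum_\alpha\theta_\alpha=1,\qquad|\theta_\alpha|+\delta|\nabla\theta_\alpha|\lesssim1,\qquad\supp\theta_\alpha+B_\delta({\bf 0})\subset Q_\alpha .
\end{equation}
Moreover $T_\alpha$ is symmetric on $\PP_k\times\PP_k$, and
\begin{equation}\label{T}
|T_\alpha(q,v)|\lesssim|q|_{1,\alpha}|v|_{1,\alpha},\qquad T_\alpha(q,q)\gtrsim|q|_{1,\alpha}^2 .
\end{equation}
Only the lower bound needs comment. For Type II it follows from $T_\alpha(q,q')=m_\alpha\nabla q\cdot\nabla q'$. For Type I write $q(\cdot+\bs)-q=A_\bs(\bs\cdot\nabla q)$, where $A_\bs\varphi=\int_0^1\varphi(\cdot+t\bs)\,dt$. The operator $A_\bs$ is unipotent on $\PP_{k-1}$, so after scaling to $\delta=1$ it is uniformly invertible for $|\bs|\le1$. Equivalence of norms gives $\int\psi_\alpha|q(\cdot+\bs)-q|^2\gtrsim\|\bs\cdot\nabla q\|_{Q_\alpha}^2$. Integrating against $\gamma_\delta$ yields $T_\alpha(q,q)\gtrsim\|\nabla q\|^2_{Q_\alpha}$.

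By \eqref{T} there is a unique projection $\Pi_\alpha:L^2(Q_\alpha)\to\PP_k$ that preserves the mean over $Q_\alpha$ and satisfies $T_\alpha(q,v-\Pi_\alpha v)=0$ for all $q\in\PP_k$. It is bounded in $|\cdot|_{1,\alpha}$, and therefore
\begin{equation}\label{Pi}
\|v-\Pi_\alpha v\|_{Q_\alpha}=\delta|v-\Pi_\alpha v|_{1,\alpha}\lesssim\min_{q\in\PP_k}\|v-q\|_{Q_\alpha}.
\end{equation}
The \emph{corrected form} is $a^*=\sum_\alpha a^*_\alpha$, where
\begin{equation}\label{astar}
a_\alpha^*(u,v)=T_\alpha(\Pi_\alpha u,\Pi_\alpha v)+a_\alpha^\eps(u-\Pi_\alpha u,v-\Pi_\alpha v).
\end{equation}
For Type II one has explicitly $\nabla\Pi_\alpha v=-m_\alpha^{-1}\int v\nabla\theta_\alpha$. The difference $a_\alpha^*-a_\alpha^\eps$ has rank at most $2(\dim\PP_k-1)$. Stored in factored form, the whole correction is applied to a vector in $O(\dim V_h^0)$ operations. If $a^\eps_\alpha=a_\alpha$, then Type I gives $a^*=a$, so every result for $a^*$ also covers exact balls.

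\begin{lemma}\label{lem:astar}
The forms $a_\alpha^*$ are symmetric and satisfy
\begin{align}
|a_\alpha^*(u,v)|&\lesssim|u|_{1,\alpha}|v|_{1,\alpha},&&u,v\in L^2(Q_\alpha),\label{B1}\\
a^*(v,v)&\gtrsim\|v\|_\delta^2,&&v\in V_h^0,\label{B2}\\
a_\alpha^*(\ell,v)&=-\nabla\ell\cdot\textstyle\int v\nabla\theta_\alpha,&&\ell\in\PP_1,\ v\in L^2(Q_\alpha).\label{B3}
\end{align}
For $u\in H^{k+1}_{\rm loc}(\R^d)$ and $v\in V^0$,
\begin{equation}\label{B4}
|a(u,v)-a^*(u,v)|\lesssim\eps_*\delta^{k+1}\sum_\alpha\|\nabla^{k+1}u\|_{Q_\alpha}|v|_{2,\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Write $u'=u-\Pi_\alpha u$ and $v'=v-\Pi_\alpha v$. The bound \eqref{B1} follows from \eqref{defect} and \eqref{T}. For $v\in V_h^0$, semidefiniteness and \eqref{T} give
\[
a_\alpha^\eps(v,v)\le2a_\alpha^\eps(\Pi_\alpha v,\Pi_\alpha v)+2a_\alpha^\eps(v',v')\lesssim a_\alpha^*(v,v),
\]
so \eqref{stable} implies \eqref{B2}. Since $a_\alpha^*(q,v)=T_\alpha(q,v)$ for $q\in\PP_k$, \eqref{B3} follows from the definition of $T_\alpha$ and \eqref{exactmoment}.

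By \eqref{defect}, \eqref{Pi} and the Bramble--Hilbert lemma,
\[
|(a_\alpha-a_\alpha^\eps)(u',v')|\lesssim\eps\delta^{k+1}\|\nabla^{k+1}u\|_{Q_\alpha}|v|_{2,\alpha}.
\]
For Type I, orthogonality gives $(a_\alpha-a_\alpha^*)(u,v)=(a_\alpha-a_\alpha^\eps)(u',v')$, which proves \eqref{B4}. For Type II, $(a-a^*)(u,v)$ is the sum over $\alpha$ of
\[
(a_\alpha-a_\alpha^*)(u,v)+\int v\,\dv\big((\Psi_\alpha-\theta_\alpha)\nabla u\big),
\]
because $\sum_\alpha(\Psi_\alpha-\theta_\alpha)=0$. By \eqref{exactmoment}, \eqref{B3} and integration by parts, this expression vanishes if $u$ or $v$ is affine. So we may replace $(u,v)$ by $(u',v')$, and the first term becomes $(a_\alpha-a_\alpha^\eps)(u',v')$. In the second term we use \eqref{thetaerr}, $\|v'\|_{Q_\alpha}\lesssim\delta^2|v|_{2,\alpha}$ and $\|\nabla u'\|_{Q_\alpha}\lesssim\delta\|\nabla^2u\|_{Q_\alpha}$. They bound it by $Ch^2\|\nabla^2u\|_{Q_\alpha}|v|_{2,\alpha}$.
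\end{proof}

Let $g^h\in L^\infty(\Gamma_\delta)$ be the discrete exterior data, set to zero in $\Omega$. The exact-ball, uncorrected and corrected solutions $u_\delta^h,u_\eps^h,u_*^h\in g^h+V_h^0$ are defined by
\begin{equation}\label{schemes}
a(u_\delta^h,v)=a^\eps(u_\eps^h,v)=a^*(u_*^h,v)=(f_\delta,v)\qquad\forall v\in V_h^0 .
\end{equation}
All three systems are symmetric positive definite. For inscribed polygons, $u_\eps^h$ is the solution $u^h_{\delta,n_\delta}$ of \cite{DXYZ}. The layer $\Gamma_\delta$ is wider than $\Omdc$; Remark \ref{rem:data} shows that data on $\Omdc$ suffice.

\section{Regularity of the discrete dual solution with respect to the horizon parameter and the mesh size}\label{sec:dual}
Given $F\in V^0$, define $z_h\in V_h^0$ and $z\in H_0^1(\Omega)$ by
\begin{equation}\label{dual}
a^*(z_h,v)=(F,v)\quad\forall v\in V_h^0,\qquad-\Delta z=F\ \text{ in }\Omega,
\end{equation}
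and extend $z$ by zero. Our aim is Theorem \ref{thm:dual}, a discrete $W^{2,1}$ estimate for $z_h$. The only properties of $a^*$ used here are symmetry, \eqref{theta} and \eqref{B1}--\eqref{B3}. We fix a radial mollifier $\eta\ge0$ supported in the unit ball, and put $\eta_t=t^{-d}\eta(\cdot/t)$.

\subsection{Consistency with the local operator}
\begin{lemma}\label{lem:cons}
For $v\in V^0$, $Y\in H^2_{\rm loc}(\R^d)$ and $w\in L^2_{\rm loc}(\R^d)$,
\begin{align}
|a^*(Y,v)+(\Delta Y,v)|&\lesssim\delta^2\sum_\alpha\|\nabla^2Y\|_{Q_\alpha}|v|_{2,\alpha},\label{C1}\\
|a^*(w,v)|&\lesssim\sum_\alpha\|w\|_{Q_\alpha}|v|_{2,\alpha}.\label{C2}
\end{align}
\end{lemma}
\begin{proof}
The expression on the left of \eqref{C1} is the sum over $\alpha$ of $a_\alpha^*(Y,v)+\int v\,\dv(\theta_\alpha\nabla Y)$. By \eqref{B3} and symmetry, each summand vanishes if $Y$ or $v$ is affine. Subtract from $Y$ and $v$ their best affine approximations on $Q_\alpha$. Then \eqref{B1} and \eqref{theta} give \eqref{C1}.

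Let $\ell_\alpha$ be the best affine approximation of $v$ on $Q_\alpha$. Since $\sum_\alpha\nabla\theta_\alpha={\bf 0}$ and $\nabla\eta_\delta*\ell_\alpha=\nabla\ell_\alpha$, \eqref{B3} gives
\[
a^*(w,v)=\sum_\alpha a_\alpha^*(w,v-\ell_\alpha)+\sum_\alpha\int w\,\nabla\theta_\alpha\cdot\big(\nabla\eta_\delta*(v-\ell_\alpha)\big).
\]
By \eqref{B1}, \eqref{theta} and Young's inequality, both summands are bounded by $C\delta^{-2}\|w\|_{Q_\alpha}\|v-\ell_\alpha\|_{Q_\alpha}$.
\end{proof}

For $Y\in C_c^\infty(\Omega)$ put $J_hY=I_h(\eta_\delta*Y)\in V_h^0$. We have $\|Y-\eta_\delta*Y\|\lesssim\delta^2\|\nabla^2Y\|$. At a point $\bx$ of an element $K\subset\overline\Omega$,
\[
|\eta_\delta*Y-J_hY|\lesssim h^2\sup_K|\eta_\delta*\nabla^2Y|\lesssim\delta^{2-d}\int_{B_{2\delta}(\bx)}|\nabla^2Y| .
\]
Young's inequality and Lemma \ref{lem:cons} now give, for $v\in V^0$,
\begin{equation}\label{C3}
\|Y-J_hY\|\lesssim\delta^2\|\nabla^2Y\|,\qquad|a^*(J_hY,v)+(\Delta Y,v)|\lesssim\delta^2\|\nabla^2Y\|\,|v|_2 .
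\end{equation}

\subsection{Interior estimates}
\begin{lemma}\label{lem:H2}
There is a constant $N\ge1$ with the following property. Suppose that $U\in V_h^0$, $\dist(\supp U,\partial\Omega)>2N\delta$, and $|a^*(U,v)|\le\Lambda\|v\|$ for all $v\in V_h^0$. Then $|U|_2\lesssim\Lambda$.
\end{lemma}
\begin{proof}
The constants below are independent of $N$, which is fixed at the end. The functions $Y=\eta_{N\delta}*U$ and $\phi=\eta_{N\delta}*\Delta Y$ belong to $C_c^\infty(\Omega)$. Put $X=\|\Delta Y\|=\|\nabla^2Y\|$. Then
\[
X^2=(\Delta\phi,U),\qquad\|\nabla^2\phi\|\lesssim(N\delta)^{-2}X,\qquad\|J_h\phi\|\lesssim X .
\]
Applying \eqref{C3} to the pair $(\phi,U)$, we obtain
\begin{equation}\label{low}
X\lesssim\Lambda+N^{-2}|U|_2 .
\end{equation}
Next let $w=U-J_hY\in V_h^0$. By \eqref{B2} and \eqref{C3},
\begin{equation}\label{high}
\|w\|_\delta^2\lesssim a^*(U,w)-a^*(J_hY,w)\lesssim(\Lambda+X)\|w\| .
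\end{equation}
We have $\widehat Y=\tau\widehat U$ with $\tau(\bxi)=\int\eta(\bx)\cos(N\delta\,\bxi\cdot\bx)\,d\bx$. If $N\delta|\bxi|\le1$, then $0\le1-\tau\le(N\delta|\bxi|)^2/2$ and $\tau\ge1/2$, so $|\widehat U-\widehat Y|\le(N\delta)^2|\bxi|^2|\widehat Y|$. For all other $\bxi$ the weight in \eqref{fourier} is at least $(N\delta)^{-2}$. Therefore
\[
\|U-Y\|\lesssim N\delta\|U-Y\|_\delta+(N\delta)^2X .
\]
By the first bound in \eqref{C3}, the same inequality holds with $w$ in place of $U-Y$. Inserting it in \eqref{high} gives $\|w\|_\delta\lesssim N\delta(\Lambda+X)$. With \eqref{low}, it follows that
\[
|U|_2\le|w|_2+|J_hY-Y|_2+|Y|_2\lesssim\delta^{-1}\|w\|_\delta+X\lesssim N\Lambda+N^{-1}|U|_2 .
\]
For $N$ large enough the last term is absorbed.
\end{proof}

\begin{lemma}\label{lem:int}
There is a constant $N_1\ge R$ such that, for every ball $B$ of radius $t\ge N_1\delta$ with $4B\subset\Omega$ and every $\ell\in\PP_1$,
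\begin{equation}\label{int}
|z_h|_{2,2B}\lesssim\|F\|_{4B}+t^{-1}|z_h-\ell|_{1,4B}+t^{-2}\|z_h-\ell\|_{4B}.
\end{equation}
\end{lemma}
\begin{proof}
Denote the right-hand side by $\Lambda$ and put $w=z_h-\ell$. By \eqref{B3} and \eqref{theta}, $a^*(w,v)=(F,v)$ for $v\in V_h^0$. Choose $\zeta\in C_c^\infty(3B)$ with $\zeta=1$ on $\frac52B$ and $|\nabla^j\zeta|\lesssim t^{-j}$ for $j\le2$, and let $U=I_h(\zeta w)$. If $N_1$ is large, then $U=w$ on $2B$, the support condition of Lemma \ref{lem:H2} holds, and all patches that contribute below lie in $4B$. It thus suffices to prove $|a^*(U,v)|\lesssim\Lambda\|v\|$ for $v\in V_h^0$.

For an element $K\subset\overline\Omega$, $q\in\PP_p$ and $c\in\R$,
\begin{equation}\label{super}
\|\zeta q-I_h(\zeta q)\|_K\lesssim(\delta/t)\|q-c\|_K+(\delta/t)^2\|c\|_K .
\end{equation}
Indeed, for $\bx_K\in K$ the function $\zeta q$ differs from $(\zeta-\zeta(\bx_K))(q-c)+c\zeta$ by a member of $\PP_p$. Then \eqref{super} follows from the $L^\infty$ stability of $I_h$ and the equivalence of norms on $\PP_p$, both of which are affine invariant. Now write
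\begin{align*}
a^*(U,v)={}&a^*(U-\zeta w,v)+a^*\big(w,\zeta v-I_h(\zeta v)\big)+\big(F,I_h(\zeta v)\big)\\
&+\big[a^*(\zeta w,v)-a^*(w,\zeta v)\big].
\end{align*}
Let $c_\alpha$ be the mean of $w$ over $Q_\alpha$. Using \eqref{super} for $w$ with $c=c_\alpha$, where $K\subset Q_\alpha$, and for $v$ with $c=0$, we get
\[
\|U-\zeta w\|\lesssim\delta^2\Lambda,\qquad\|\zeta v-I_h(\zeta v)\|\lesssim(\delta/t)\|v\| .
\]
By \eqref{B1}, the first three terms are therefore $O(\Lambda\|v\|)$.

With $w_\alpha=w-c_\alpha$ and $\zeta_\alpha=\zeta-\zeta(\bx_\alpha)$, the bracket is the sum over $\alpha$ of
\[
a_\alpha^*(\zeta_\alpha w_\alpha,v)-a_\alpha^*(w_\alpha,\zeta_\alpha v)+c_\alpha a_\alpha^*(\zeta,v).
\]
Since $|\zeta_\alpha|\lesssim\delta/t$ on $Q_\alpha$, the first two terms are $O(t^{-1}|w|_{1,\alpha}\|v\|_{Q_\alpha})$. Taylor expansion of $\zeta$ and \eqref{B3} give
\[
c_\alpha a_\alpha^*(\zeta,v)=-c_\alpha\int v\nabla\zeta\cdot\nabla\theta_\alpha+O\big(t^{-2}\|w\|_{Q_\alpha}\|v\|_{Q_\alpha}\big).
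\]
Finally, $-\sum_\alpha c_\alpha\nabla\theta_\alpha=\sum_\alpha w_\alpha\nabla\theta_\alpha$. So the sum of the remaining integrals is bounded by $Ct^{-1}|w|_{1,4B}\|v\|$.
\end{proof}

\subsection{Estimates up to the boundary}
Let $\rho(\bx)=\dist(\bx,\partial\Omega)$. Fix a triangulation of $\partial\Omega$ that is independent of the mesh, and let $\sigma\ge\rho$ be the distance to its $(d-2)$-dimensional skeleton. Since $\Omega$ is Lipschitz, there are finitely many $\chi_j\in C_c^\infty(\R^d)$ with $\sum_j\chi_j=1$ on $\overline\Omega$, unit vectors $\be_j$, and constants $c_0,t_0>0$ such that
\begin{equation}\label{cone}
B_{2c_0t}(\bx+t\be_j)\subset\Omega\qquad\text{for }\bx\in\overline\Omega\cap\supp\chi_j,\quad0<t\le t_0 .
\end{equation}
Consequently
\[
Sv=\sum_j\eta_\delta*\big[(\chi_jv)(\cdot-\delta\be_j/c_0)\big]
\]
maps $V^0$ into $C_c^\infty(\Omega)$.

\begin{lemma}\label{lem:local}
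For $v\in V^0$, $\bs\in\R^d$ and $t>0$,
\begin{gather}
\|\nabla Sv\|+\delta^{-1}\|v-Sv\|+\|v/(\rho+\delta)\|\lesssim\|v\|_\delta,\label{S}\\
\|\nabla z(\cdot+\bs)-\nabla z\|\lesssim|\bs|^{1/2}\|F\|,\qquad\|\nabla z\|_{\{\rho<t\}}\lesssim t^{1/2}\|F\|,\label{Z1}\\
\|\nabla(z-Sz)\|+\delta\|\nabla^2Sz\|\lesssim\delta^{1/2}\|F\|,\label{Z2}\\
\|\sigma^{3/4}\nabla^2z\|_\Omega\lesssim\|F\| .\label{Z3}
\end{gather}
\end{lemma}
\begin{proof}
Since $\int\eta=1$ and $\int\nabla\eta={\bf 0}$, every $\varphi\in L^2(\R^d)$ satisfies
\begin{equation}\label{moll}
\|\varphi-\eta_\delta*\varphi(\cdot-\delta\be_j/c_0)\|+\delta\|\nabla\eta_\delta*\varphi\|\lesssim\sup_{|\bs|\le C\delta}\|\varphi(\cdot+\bs)-\varphi\| .
\end{equation}
Taking $\varphi=\chi_jv$ and using \eqref{shift} bounds the first two terms of \eqref{S}. The third is then bounded by Hardy's inequality $\|Sv/\rho\|_\Omega\lesssim\|\nabla Sv\|$, which holds on $H_0^1$ of a bounded Lipschitz domain \cite[Section 1.4.4]{Gri}.

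It is enough to prove \eqref{Z1} for small $\bs$ and $t$. We follow the idea of \cite{Sav}. The function $z_j=\chi_jz$ solves $-\Delta z_j=F_j$ in $\Omega$, with $\|F_j\|_\Omega+\|\nabla z_j\|\lesssim\|F\|$. If $|\bs-t\be_j|\le c_0t$, then $z_j^\bs=z_j(\cdot-\bs)$ belongs to $H_0^1(\Omega)$ by \eqref{cone}, and it has the same Dirichlet integral as $z_j$. Hence
\[
\|\nabla(z_j-z_j^\bs)\|^2=2\big(\nabla z_j,\nabla(z_j-z_j^\bs)\big)=2\int_\Omega F_j(z_j-z_j^\bs)\lesssim t\|F\|^2 .
\]
An arbitrary small $\bs$ is the difference of the two such vectors $t\be_j+\bs$ and $t\be_j$, where $t=|\bs|/c_0$. This proves the first part of \eqref{Z1}. The second follows because $z_j^{t\be_j}$ vanishes on $\{\rho<2c_0t\}$. Using \eqref{moll} with $\varphi=\nabla z_j$ gives \eqref{Z2}.

There is a small $c>0$ such that, for $\bx\in\Omega$ and $B=B_{c\sigma(\bx)}(\bx)$, the set $2B\cap\partial\Omega$ is empty or a hyperplane section of $2B$. Odd reflection and the interior $H^2$ estimate give
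\[
\|\nabla^2z\|_{B\cap\Omega}\lesssim\|F\|_{2B}+\sigma(\bx)^{-1}\|\nabla z\|_{2B}.
\]
Sum over a covering by such balls in which the balls $2B$ have bounded overlap. The result is
\[
\int_\Omega\sigma^{3/2}|\nabla^2z|^2\lesssim\|F\|^2+\int_\Omega\sigma^{-1/2}|\nabla z|^2\le\|F\|^2+\int_\Omega\rho^{-1/2}|\nabla z|^2 .
\]
The last integral is $O(\|F\|^2)$, by \eqref{Z1} applied to dyadic layers.
\end{proof}

\begin{theorem}\label{thm:dual}
The solutions of \eqref{dual} satisfy
\begin{equation}\label{W21}
\|z_h-z\|_\delta\lesssim\delta^{1/2}\|F\|,\qquad\delta^{d/2}\sum_\alpha|z_h|_{2,\alpha}\lesssim\|F\| .
\end{equation}
\end{theorem}
\begin{proof}
Put $Y=Sz$ and $w=z_h-J_hY\in V_h^0$. By \eqref{C3},
\[
a^*(w,w)=\big(\nabla(z-Y),\nabla Sw\big)+(F+\Delta Y,w-Sw)+O\big(\delta\|\nabla^2Y\|\,\|w\|_\delta\big).
\]
So \eqref{B2}, \eqref{S} and \eqref{Z2} give $\|w\|_\delta\lesssim\delta^{1/2}\|F\|$. Also $\|z-J_hY\|_\delta\lesssim\|\nabla(z-Y)\|+\delta\|\nabla^2Y\|$ by \eqref{fourier} and \eqref{C3}. This proves the first estimate. For $e=z_h-z$, it follows from \eqref{shift} and \eqref{S} that
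\begin{equation}\label{ehalf}
|e|_1+\|e/(\rho+\delta)\|\lesssim\delta^{1/2}\|F\| .
\end{equation}

Take a Whitney covering of $\Omega$ by balls $B_i=B_{t_i}(\by_i)$, with $t_i=\rho(\by_i)/8$, such that the balls $4B_i$ have bounded overlap. Let $\mathcal I=\{i:t_i\ge N_1\delta\}$. Call $\alpha$ interior if $\bx_\alpha\in B_i$ for some $i\in\mathcal I$; in that case $Q_\alpha\subset2B_i$.

The other patches that meet $\Omega$ lie within distance $C\delta$ of $\partial\Omega$, so there are $O(\delta^{1-d})$ of them. On these we use $|z_h|_{2,\alpha}\lesssim\delta^{-1}(|e|_{1,\alpha}+\|\nabla z\|_{Q_\alpha})$. By \eqref{Z1} and \eqref{ehalf}, their contribution to \eqref{W21} is
\[
\lesssim\delta^{d/2}\,\delta^{(1-d)/2}\,\delta^{-1}\big(|e|_1+\|\nabla z\|_{\{\rho<C\delta\}}\big)\lesssim\|F\| .
\]

For $i\in\mathcal I$, apply \eqref{int} with $\ell$ the best affine approximation of $z$ on $4B_i$. As $B_i$ contains $O((t_i/\delta)^d)$ of the points $\bx_\alpha$,
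\[
\delta^{d/2}\sum_{\bx_\alpha\in B_i}|z_h|_{2,\alpha}\lesssim t_i^{d/2}\|\nabla^2z\|_{4B_i}+t_i^{d/2-1}\big(|e|_{1,4B_i}+t_i^{-1}\|e\|_{4B_i}\big).
\]
On $4B_i$ we have $\rho+\delta\sim t_i$ and $\sigma\sim\sigma(\by_i)$. By the Cauchy--Schwarz inequality, the sum over $i\in\mathcal I$ is at most a constant times
\[
\Big(\int_\Omega\sigma^{-3/2}\Big)^{1/2}\|\sigma^{3/4}\nabla^2z\|_\Omega+\Big(\int_\Omega(\rho+\delta)^{-2}\Big)^{1/2}\big(|e|_1+\|e/(\rho+\delta)\|\big).
\]
The first integral is finite because the skeleton has codimension two. The second is $O(\delta^{-1})$. Now \eqref{Z3} and \eqref{ehalf} complete the proof.
\end{proof}

\section{Error estimates of the nonlocal discrete solutions against the local solution}\label{sec:error}
\subsection{The corrected scheme}
We first compare $u_*^h$ with an arbitrary smooth function, which may be a local or a nonlocal solution.

\begin{theorem}\label{thm:general}
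Let $a^\eps$ be admissible, and let $u\in W^{\max\{p,k\}+1,\infty}(\R^d)$. Set
\[
D=h^{p+1}\|\nabla^{p+1}u\|_{L^\infty}+\eps_*\delta^{k+1}\|\nabla^{k+1}u\|_{L^\infty},\qquad G=\|g^h-u\|_{L^\infty(\Gamma_\delta)}.
\]
For a correction of either type,
\begin{align}
\|u-u_*^h\|_{L^2(\Omega)}&\lesssim\|f_\delta+\mathcal L_\delta u\|_\Omega+G+D,\label{genL2}\\
\|u-u_*^h\|_\delta+|u-u_*^h|_{1,\Omega^+}&\lesssim\|f_\delta+\mathcal L_\delta u\|_\Omega+\delta^{-1/2}G+\delta^{-1}D.\label{genE}
\end{align}
\end{theorem}
\begin{proof}
Let $u_I=I_hu+g^h$ and $e=u_*^h-u_I\in V_h^0$. Then
\begin{equation}\label{interp}
\|u-u_I\|_{L^\infty(\Omega^+)}\lesssim G+D,\qquad\|u-u_I\|_{\Omega^+}\lesssim\delta^{1/2}G+D .
\end{equation}
For $v\in V_h^0$,
\begin{equation}\label{erroreq}
a^*(e,v)=\big[(f_\delta,v)-a^*(u,v)\big]+a^*(u-u_I,v).
\end{equation}
The bracket equals $(f_\delta+\mathcal L_\delta u,v)+(a-a^*)(u,v)$. By \eqref{B4} and \eqref{C2},
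\[
|a^*(e,v)|\lesssim\|f_\delta+\mathcal L_\delta u\|_\Omega\|v\|+\sum_{Q_\alpha\subset\Omega^+}\Big(\eps_*\delta^{k+1}\|\nabla^{k+1}u\|_{Q_\alpha}+\|u-u_I\|_{Q_\alpha}\Big)|v|_{2,\alpha}.
\]
Take $v=e$ and use $|e|_2\lesssim\delta^{-1}\|e\|_\delta$. Together with \eqref{B2} and \eqref{interp}, this gives \eqref{genE}.

Next take $v=z_h$, the solution of \eqref{dual} with $F=e$. Then $a^*(e,z_h)=\|e\|^2$ and $\|z_h\|\lesssim\|e\|$. The factor in parentheses is $O(\delta^{d/2}(G+D))$, so by Theorem \ref{thm:dual} the sum is $O((G+D)\|e\|)$. This gives \eqref{genL2}.
\end{proof}

Suppose, for example, that $u_\delta$ is smooth uniformly in $\delta$ and $g^h$ is its interpolant. Then \eqref{genL2} reads $\|u_\delta-u_*^h\|_{L^2(\Omega)}\lesssim h^{p+1}+\eps_*\delta^{k+1}$. For \emph{nocaps} polygons and $p=k=1$ this is $O(h^2)$, uniformly in $\delta\ge h$. At a fixed ratio $h/\delta$, the choice $k=p$ gives the full order $h^{p+1}$ for every admissible approximation.

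From now on $p=1$ and $k\in\{1,2\}$. We assume that the solution of \eqref{local} has an extension $\widetilde u_0\in C_b^4(\R^d)$ and that
\begin{equation}\label{data}
\|f_\delta-f_0\|_\Omega\lesssim\delta^2,\qquad\|g^h-\widetilde u_0\|_{L^\infty(\Gamma_\delta)}\lesssim\delta^{2+\mu}+h^2,\qquad\mu\in\{0,1\}.
\end{equation}

\begin{remark}\label{rem:data}
The data assumed in \cite{DXYZ} are enough to achieve \eqref{data}. Since $\Omega$ is Lipschitz, every node of an element meeting $\Gamma_\delta$ is within distance $C\delta$ of a ball of radius $c\delta$ contained in $\Omdc$. At nodes where $g_\delta$ is not given, use the quadratic least squares fit to $g_\delta$ on such a ball. If $g_\delta-\widetilde u_0=O(\delta^{2+\mu})$ on $\Omdc$, all nodal values then have error $O(\delta^{2+\mu}+\delta^3)$. Their linear interpolant satisfies \eqref{data}.
\end{remark}

\begin{theorem}\label{thm:main}
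Assume \eqref{kernel} and \eqref{data}, and let $a^\eps$ be any admissible approximation. For a correction of either type and all $0<h\le\delta\le\delta_0$,
\begin{align}
\|u_0-u_*^h\|_{L^2(\Omega)}&\lesssim\delta^2+h^2,\label{mainL2}\\
\|\widetilde u_0-u_*^h\|_\delta+|\widetilde u_0-u_*^h|_{1,\Omega^+}&\lesssim\delta^{(3+\mu)/2}+\delta^{-1}h^2+\eps\delta^k .\label{mainE}
\end{align}
The term $\eps\delta^k$ can be omitted if $k=2$. It can also be omitted if $\eps\lesssim(h/\delta)^2$, as for the polygons in \eqref{old}. The estimate \eqref{mainL2} requires only $\widetilde u_0\in W^{2,\infty}(\R^d)$.
\end{theorem}
\begin{proof}
Taylor expansion gives $\mathcal L_\delta\widetilde u_0=\Delta\widetilde u_0+O(\delta^2)$, so \eqref{mainE} follows from \eqref{genE} with $u=\widetilde u_0$. In the two cases named, $\eps\delta^k$ is $O(\delta^2)$ or $O(\delta^{-1}h^2)$.

For \eqref{mainL2}, take $u=\widetilde u_0$ in \eqref{erroreq} and write the bracket as
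\[
(f_\delta-f_0,v)-\big[a^*(\widetilde u_0,v)+(\Delta\widetilde u_0,v)\big].
\]
If $\widetilde u_0\in W^{2,\infty}$, then $\|\widetilde u_0-u_I\|_{L^\infty(\Omega^+)}\lesssim\delta^2+h^2$. So \eqref{C1} and \eqref{C2} give
\[
|a^*(e,v)|\lesssim(\delta^2+h^2)\Big(\|v\|+\delta^{d/2}\sum_\alpha|v|_{2,\alpha}\Big).
\]
Take $v=z_h$ with $F=e$ and apply Theorem \ref{thm:dual}.
\end{proof}

\begin{remark}
The order in \eqref{mainL2} is optimal under \eqref{data}, since adding $\delta^2$ to $g^h$ adds $\delta^2$ to $u_*^h$. Its proof uses only symmetry, \eqref{theta} and \eqref{B1}--\eqref{B3}. For Type II these properties persist if $\kappa_\delta$ is replaced by any probability measure on $B_\delta({\bf 0})$. Thus \eqref{mainL2} remains true when the nodal values of $\Psi_\alpha$ are computed by a fixed positive cubature rule of total weight one. Combined with Example \ref{ex:quad}, the stiffness matrix then consists of finite sums only.
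\end{remark}

\subsection{The uncorrected scheme}
Let $E=a-a^\eps$. By \eqref{defect} and \eqref{shift},
\begin{equation}\label{E}
|E(u,v)|\lesssim\eps\,|u|_{1,\Omega^+}\|v\|_\delta\qquad\forall v\in V^0 .
\end{equation}
This bound keeps a difference on the test function. A pointwise bound for the truncation error does not, and that is the origin of the extra factor $\delta^{-1}$ in \eqref{old}.

\begin{theorem}\label{thm:uncorr}
Under the assumptions of Theorem \ref{thm:main}, $\|u_\eps^h-u_\delta^h\|_\delta\lesssim\eps$, and
\begin{align*}
\|u_0-u_\eps^h\|_{L^2(\Omega)}&\lesssim\delta^2+h^2+\eps,\\
\|\widetilde u_0-u_\eps^h\|_\delta&\lesssim\delta^{(3+\mu)/2}+\delta^{-1}h^2+\eps .
\end{align*}
In particular, \eqref{new2} holds under \eqref{rescaled} and \eqref{wqu} with $n_\delta\sim\delta/h$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:main} applies to $u_\delta^h$, with defect zero. In particular
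\begin{equation}\label{exactclose}
|\widetilde u_0-u_\delta^h|_{1,\Omega^+}\lesssim\delta,\qquad|u_\delta^h|_{1,\Omega^+}\lesssim1 .
\end{equation}
By \eqref{schemes}, $w=u_\eps^h-u_\delta^h\in V_h^0$ satisfies
\begin{equation}\label{weq}
a^\eps(w,w)=E(u_\delta^h,w).
\end{equation}
Now \eqref{stable} and \eqref{E} give $\|w\|\lesssim\|w\|_\delta\lesssim\eps$. It remains to add the error of $u_\delta^h$.
\end{proof}

\begin{remark}
The computations in \cite[Section 5]{DXYZ} show an energy error for \emph{nocaps} that grows like $\delta^{-1}$ at a fixed ratio, and are offered there as evidence that \eqref{old} is sharp. Theorem \ref{thm:uncorr} excludes such growth for the symmetrized scheme with exact integration over the polygons. The growth must therefore have another cause. We have not examined that implementation.
\end{remark}

\section{Sharpness and leading term of the error for inscribed polygons}\label{sec:sharp}
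In this section $d=2$ and \eqref{data} holds. The approximation is that of Example \ref{ex:poly}, with \eqref{rescaled} and with $\eps$ given by \eqref{epspoly}. We study the geometric error $w=u_\eps^h-u_\delta^h$. By Theorem \ref{thm:main}, it differs from $u_\eps^h-u_0$ by $O(\delta^2)$ in $L^2(\Omega)$. With $\bs=\by-\bx$, define the discarded second moments
\[
\bM_0(\bx)=\int_{\{\by:\,\by\notin P(\bx)\}}\bs\otimes\bs\,\gamma_\delta(\bs)\,d\by,\qquad
\bM_1(\by)=\int_{\{\bx:\,\by\notin P(\bx)\}}\bs\otimes\bs\,\gamma_\delta(\bs)\,d\bx .
\]
Both matrices are bounded by $\eps$.

\begin{lemma}\label{lem:expand}
Let $F\in V^0$ and let $z$ be as in \eqref{dual}. For $i=0$ and $i=1$,
\[
(F,w)=\int_\Omega\bM_i\nabla u_0\cdot\nabla z+E(w,z)+O\big(\eps\delta^{1/2}\|F\|\big).
\]
\end{lemma}
\begin{proof}
Let $z_h$ solve \eqref{dual} for the exact form $a$. By \eqref{schemes}, $(F,w)=a(w,z_h)=E(u_\eps^h,z_h)$. By \eqref{E}, \eqref{exactclose} and \eqref{W21}, this equals
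\[
E(\widetilde u_0,z)+E(w,z)+O(\eps\delta^{1/2}\|F\|).
\]
For fixed $|\bs|\le\delta$, \eqref{Z1} gives
\[
\|z(\cdot+\bs)-z-\bs\cdot\nabla z(\cdot+i\bs)\|\lesssim\delta^{3/2}\|F\| ,
\]
and the same expression for $\widetilde u_0$ is $O(\delta^2)$ pointwise. Replacing the two differences in $E(\widetilde u_0,z)$ by these derivatives therefore changes it by at most $C\delta^{5/2}\|F\|\int_{|\bs|>r}\gamma_\delta\lesssim\eps\delta^{1/2}\|F\|$.
\end{proof}

\subsection{A lower bound for general inscribed polygons}
\begin{theorem}\label{thm:lower}
Suppose that the $P(\bx)$ are inscribed polygons with at most $n_\delta$ sides and that \eqref{wqu} holds. Let $u_0\not\equiv0$ vanish on $\partial\Omega$. For all sufficiently small $\delta$, uniformly in $h\le\delta$ and $n_\delta$,
\[
\|u_\eps^h-u_\delta^h\|_{L^2(\Omega)}\sim\|u_\eps^h-u_\delta^h\|_\delta\sim n_\delta^{-\lambda}.
\]
\end{theorem}
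\begin{proof}
By Theorem \ref{thm:uncorr} and \eqref{shift}, only the lower bound in $L^2$ remains. We first show that $\bM_0(\bx)\bom\cdot\bom\gtrsim n_\delta^{-\lambda}$ for every unit vector $\bom$.

Rescale $B_\delta(\bx)$ to the unit disc, and take the arc of small fixed length $\vartheta_*$ centered at $\bom$. The vertices of the polygon divide it into at most $n_\delta+1$ subarcs, of lengths $\vartheta_j$. The open circular segments over these subarcs are disjoint from each other and from the polygon. The $j$th segment contains the points $\bs$ in the middle half of its angular range with $c\vartheta_j^2<1-|\bs|<2c\vartheta_j^2$, for a small absolute constant $c$. This set has area $\sim\vartheta_j^3$. On it, $\gamma\gtrsim\vartheta_j^{\lambda-2}$ and $\bs\cdot\bom\ge1/2$. By convexity,
\[
\bM_0(\bx)\bom\cdot\bom\gtrsim\sum_j\vartheta_j^{\lambda+1}\ge\vartheta_*^{\lambda+1}(n_\delta+1)^{-\lambda}.
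\]

Now take $F=f_0$ in Lemma \ref{lem:expand}, so that $z$ is the zero extension of $u_0$. The function $\widetilde u_0-z$ is Lipschitz and vanishes in $\Omega$, so \eqref{exactclose} gives $|u_\delta^h-z|_{1,\Omega^+}\lesssim\delta^{1/2}$. By \eqref{E} and \eqref{weq},
\[
E(w,z)=a^\eps(w,w)+O(\eps^2\delta^{1/2})\ge-C\eps\delta^{1/2}.
\]
Since $\eps\lesssim n_\delta^{-\lambda}$, we conclude that $\|f_0\|_\Omega\|w\|\ge n_\delta^{-\lambda}\big(c\|\nabla u_0\|_\Omega^2-C\delta^{1/2}\big)$.
\end{proof}

\subsection{The leading term for the \emph{nocaps} approximation}
For a triangle $K$ and a unit vector $\bom$, let $b_K(\bom)$ be the length of the projection of $K$ on the line $\R\bom$. Let $\gamma(1)$ denote the left limit of $\gamma$ at $1$, and put
\begin{equation}\label{MK}
\bM_K=\frac{\gamma(1)|K|^2}{6\delta^2}\int_{|\bom|=1}\frac{\bom\otimes\bom}{b_K(\bom)^2}\,d\bom .
\end{equation}

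\begin{theorem}\label{thm:lead}
Let the $P(\bx)$ be the nocaps polygons of a quasi-uniform mesh. Suppose that $\gamma$ is Lipschitz on an interval $(1-c,1)$ and that $\gamma(1)>0$. Define $W\in H_0^1(\Omega)$ by
\[
\int_\Omega\nabla W\cdot\nabla v=\sum_{K\subset\overline\Omega}\int_K\bM_K\nabla u_0\cdot\nabla v\qquad\forall v\in H_0^1(\Omega).
\]
Then
\[
\|u_\eps^h-u_\delta^h-W\|_{L^2(\Omega)}\lesssim(h/\delta)^2\big(\delta^{1/2}+(h/\delta)^{1/2}\big).
\]
\end{theorem}
\begin{proof}
Put $\nu=h/\delta$, so that $\eps\lesssim\nu^2$. Since $\|w\|+\|W\|_\Omega\lesssim\nu^2$, we may assume that $\nu$ is small. We first compute the mean of $\bM_1$ over a triangle $K$.

Fix $\by\in K$ with $\dist(\by,\partial K)\ge\nu^{1/2}h$, and write $\bx=\by-(\delta-t)\bom$. Only $0\le t\le\delta-r\le\nu h/4$ contributes to $\bM_1(\by)$. Use coordinates $\by+\xi_1\bom^\perp+\xi_2\bom$. Within distance $h$ of $\by$, the circle $\partial B_\delta(\bx)$ lies on the graph
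\[
\xi_2=\varphi(\xi_1)=t-\frac{\xi_1^2}{2\delta}\big(1+O(\nu^2)\big),\qquad|\varphi|\le\nu h\ \text{ for }|\xi_1|\le h .
\]
Let the line $\xi_2=0$ meet $K$ in the interval $[-l_-,l_+]$. The Minkowski functional of $K-\by$ equals $|\xi_1|/l_\pm$ on this line, and its Lipschitz constant is at most $(\nu^{1/2}h)^{-1}$. So its values at $(\xi_1,0)$ and $(\xi_1,\varphi(\xi_1))$ differ by at most $\nu^{1/2}$. It follows that the arc through $(0,t)$ first meets $\partial K$ at $\xi_1=\pm l_\pm(1+O(\nu^{1/2}))$.

The chord of this arc is the side of $P(\bx)$ met by the ray from $\bx$ through $\by$. It crosses $\xi_1=0$ at height
\[
t-\frac{l_+l_-}{2\delta}\big(1+O(\nu^{1/2})\big),
\]
and $\by\notin P(\bx)$ exactly when this height is negative. Since $d\bx=(\delta-t)\,dt\,d\bom$, we obtain
\[
\bM_1(\by)=\frac{\gamma(1)}{2\delta^2}\int_{|\bom|=1}l_+l_-\;\bom\otimes\bom\,d\bom+O(\nu^{5/2}).
\]
The excluded points $\by$ fill a fraction $O(\nu^{1/2})$ of $K$, and there both $\bM_1$ and the main term are $O(\nu^2)$.

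The integral of $l_+l_-$ along a chord of $K$ of length $l$ is $l^3/6$. The length of the chords perpendicular to $\bom$ is a tent function with base $b=b_K(\bom)$ and height $2|K|/b$. Thus
\[
\int_Kl_+l_-\,d\by=\frac16\cdot\frac b4\Big(\frac{2|K|}b\Big)^3=\frac{|K|^3}{3b^2},
\]
and the mean of $\bM_1$ over $K$ is $\bM_K+O(\nu^{5/2})$.

By \eqref{Z1} and quasi-uniformity, $\nabla u_0\otimes\nabla z$ differs from its elementwise mean by $O(h^{1/2}\|F\|)$ in $L^2(\Omega)$. So in Lemma \ref{lem:expand} we may replace $\bM_1$ by its elementwise mean, with an error $O(\nu^2h^{1/2}\|F\|)$. Also $|E(w,z)|\lesssim\nu^4\|F\|$. Altogether,
\[
(F,w)=\int_\Omega\nabla W\cdot\nabla z+O\big(\nu^2(\delta^{1/2}+\nu^{1/2})\|F\|\big).
\]
The integral equals $\int_\Omega FW$, and $F$ is arbitrary.
\end{proof}

\begin{example}
For an equilateral triangle, $\int b_K^{-2}\,d\bom=3/|K|$, and $\bM_K$ is a multiple of the identity by symmetry. For the constant kernel $\gamma=4/\pi$, formula \eqref{MK} gives $\bM_K=|K|(\pi\delta^2)^{-1}{\bf I}$. On an equilateral mesh, discarding the caps therefore lowers the diffusion coefficient, to leading order, by the ratio of the area of one element to the area of the ball. If $u_0=0$ on $\partial\Omega$, then $W=|K|(\pi\delta^2)^{-1}u_0$.
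\end{example}

\section{Concluding remarks}\label{sec:concl}
Table \ref{tab} collects the estimates for linear elements and $\mu=1$. At a fixed ratio $h/\delta$ the uncorrected polygonal scheme in general stagnates at the level $(h/\delta)^\lambda$. The corrected scheme, built on the same polygons, converges with second order in $L^2$.

\begin{table}[ht]
\centering\footnotesize
\caption{Error bounds against the local solution, $h\le\delta$, $n_\delta\sim\delta/h$}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Scheme&Energy norm&$L^2$ norm\\
\hline
Polygons, bound of \cite{DXYZ}&$\delta^2+\delta^{-1}h^2+\delta^{-1}(h/\delta)^\lambda$&the same\\
Polygons, Theorem \ref{thm:uncorr}&$\delta^2+\delta^{-1}h^2+(h/\delta)^\lambda$&$\delta^2+h^2+(h/\delta)^\lambda$\\
Corrected polygons, $k=1$&$\delta^2+\delta^{-1}h^2$&$\delta^2+h^2$\\
Corrected admissible scheme, $k=1$&$\delta^2+\delta^{-1}h^2+\eps\delta$&$\delta^2+h^2$\\
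Corrected admissible scheme, $k=2$&$\delta^2+\delta^{-1}h^2$&$\delta^2+h^2$\\
Exact balls&$\delta^2+\delta^{-1}h^2$&$\delta^2+h^2$\\
\hline
\end{tabular}
\end{table}

\subsection{Implementation}
The results here are analytical, and we have not tested the correction numerically. It enlarges the range of interaction by a fixed factor, so it is best kept in factored form. The constants depend on $\psi$ and $L$, which we have not tried to optimize. For $k\ge2$ the analysis assumes that the Type I moments are evaluated exactly.

\subsection{Other regimes and models}
As in \cite{DXYZ}, we have treated scalar diffusion with integrable kernels, Dirichlet volume constraints and $h\le\delta$. For much coarser meshes the mesh-dependent polygons degenerate, and \eqref{stable} can fail. The splitting \eqref{astar} also makes sense for peridynamic energies, with rigid motions in place of constants. That case, nonintegrable kernels and Neumann constraints require further analysis.

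\end{document}
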